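# Stable exact solitons in quadratically nonlinear media with 𝒫𝒯-symmetric potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact bright solitons of the $\chi^{(2)}$ system with $\mathcal{PT}$-symmetric potentials. Truong Vu, D'Ambroise, Abdullaev and Kevrekidis constructed such solutions, found every example they examined to be unstable, and asked for stable parameter ranges. We prove that their bright–bright family contains spectrally stable members for every amplitude of the first harmonic, over an explicit unbounded range of profile and gain/loss parameters, when the second-harmonic amplitude is small and negative. In the same regime we give a pointwise condition under which an exact soliton is orbitally stable in $H^1$ and locally asymptotically stable for the full nonlinear evolution. Elementary solutions satisfy this condition with arbitrarily strong gain and loss. Their stability survives small $\mathcal{PT}$-symmetric changes of the medium.

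## I. Introduction

A Schrödinger operator whose potential has even real part and odd imaginary part can have real spectrum [1]. In optics such a $\mathcal{PT}$-symmetric potential describes a waveguide with balanced gain and loss, and nonlinear waveguides of this kind carry families of solitons [2]. For Kerr media many exact solitons are known, with stability regions mapped by computation [3,4].

For quadratic media, stable modes have been found numerically in localized potentials [5], periodic potentials [6] and three-wave models [7]. Stable solitons have also been reported in a coupler [8]. Truong Vu et al. [9] obtained large families of exact solutions by prescribing the fields and solving for the potentials. All the cases they tested were unstable, and they posed the problem of finding stable ones, preferably over wide parameter ranges. We know of no stability theorem for the quadratic system with spatially varying gain and loss.

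Here we prove two such theorems. The first gives spectral stability within the bright–bright family of [9]. The second gives nonlinear stability for all propagation distances, under arbitrary small $H^1$ perturbations.

We use the virial inequality of Kowalczyk, Martel and Muñoz [10], combined with a resolvent estimate as in Cuccagna and Maeda [11]. Those works treat Hamiltonian equations, whereas here neither power nor energy is conserved. Two mechanisms replace the conservation laws. First, a small negative second-harmonic amplitude produces a high barrier in the designed potential, which keeps second-harmonic radiation away from the gain. Second, if the phase gradient is proportional to the first-harmonic intensity, the first-harmonic operator has a self-adjoint Darboux partner, and this yields an almost conserved nonlocal power. Complex partners of real potentials, and the associated metrics, are known in the linear theory [12–14].

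Section II introduces the model. Section III constructs the solutions and states the results, which are proved in Section IV. Section V discusses their scope.

## II. The model

The first harmonic (FH) $u$ and second harmonic (SH) $v$ obey
$$
\begin{aligned}
iu_z+d_1u_{xx}+(V_1+iW_1)u&=\bar u v,\\
iv_z+d_2v_{xx}+\kappa v+(V_2+iW_2)v&=u^2,
\end{aligned}\tag{1}
$$
where $d_1,d_2>0$, the $V_j(x)$ are even and the $W_j(x)$ are odd. With $\psi=(u,v)$ we abbreviate (1) as
$$
i\psi_z=H\psi+F(\psi),\qquad H=\operatorname{diag}(H_1,H_2),\qquad F(\psi)=(\bar uv,u^2).
$$
Put $N=\operatorname{diag}(1,2)$ and $W=\operatorname{diag}(W_1,W_2)$. A soliton is a decaying solution $e^{-i\omega Nz}\Phi$ with $\Phi=(U,V)$, so that
$$
(H-\omega N)\Phi+F(\Phi)=0.\tag{2}
$$
The linearized equation is
$$
i\eta_z=\mathcal J\eta:=(H-\omega N)\eta+F'(\Phi)\eta,\qquad
F'(\Phi)\eta=(V\bar\eta_1+\bar U\eta_2,\;2U\eta_1).\tag{3}
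$$
Substituting $\eta=e^{\lambda z}\eta_++\overline{e^{\lambda z}\eta_-}$ gives a $4\times4$ eigenvalue problem for $\lambda$. The soliton is *spectrally stable* if the whole $L^2$ spectrum of this problem lies on the imaginary axis.

## III. Solutions in terms of localized profiles

Call a smooth function *localized* if it and all its derivatives are $O(e^{-c|x|})$ for one $c>0$. Choose positive even functions $\rho_1,\rho_2$ and a real odd function $\theta$ such that $\theta'$ and $\rho_j'/\rho_j+p_j\tanh x$ are localized, where $0<p_2<2p_1$. We assume throughout that
$$
\beta=\rho_1^2/\rho_2\quad\text{satisfies}\quad \beta'(x)<0\ \ (x>0),\qquad \beta''(0)<0 .
$$
Following the inverse approach of [9], set
$$
U=C\rho_1e^{i\theta},\qquad V=D\rho_2e^{2i\theta},\qquad C>0>D.\tag{4}
$$
Direct substitution shows that (4) solves (2) with $\omega=-d_1p_1^2$, $\kappa=2d_1p_1^2-d_2p_2^2$ and the localized $\mathcal{PT}$-symmetric potentials
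$$
\begin{aligned}
V_1&=D\rho_2-d_1(\rho_1''/\rho_1-p_1^2)+d_1\theta'^2,\\
V_2&=(C^2/D)\beta-d_2(\rho_2''/\rho_2-p_2^2)+4d_2\theta'^2,\\
W_j&=-jd_j(\rho_j^2\theta')'/\rho_j^2 .
\end{aligned}\tag{5}
$$
In terms of the barrier height $b=C^2/|D|$,
$$
\begin{aligned}
H_1-\omega&=h-D\rho_2,& h&=d_1(-\partial_x^2+U''/U),\\
H_2-2\omega&=-d_2\partial_x^2+d_2p_2^2+Q+b\beta,\qquad & Q&=d_2(V''/V-p_2^2).
\end{aligned}\tag{6}
$$
The operator $h$ and the localized function $Q$ do not depend on $C$ or $D$, and $hU=0$.

For $\operatorname{Im}k\ge0$, let $f_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$ be the Jost solutions of $hf=d_1(p_1^2+k^2)f$. Let $\mathcal W(k)$ be their Wronskian. We consider two conditions.

**(C1)** $\mathcal W$ has no real zeros, and its zeros in $\operatorname{Im}k>0$ are simple and purely imaginary. The corresponding eigenvalues $E_0=0,E_1,\dots,E_n$ of $h$ have distinct moduli, all smaller than $\Delta=\min(d_1p_1^2,d_2p_2^2)$.

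**(C2)** $\theta'=K\rho_1^2$ for a real constant $K$, and
$$
q:=\rho_1(1/\rho_1)''-K^2\rho_1^4-p_1^2\ge0,\qquad q\not\equiv0 .
$$

We show below that (C2) implies (C1).

**Theorem 1.** *Assume (C1). For every $C>0$ there is $D_0>0$ such that the soliton (4)–(5) is spectrally stable for all $-D_0<D<0$.*

**Theorem 2.** *Assume (C2). For every $C>0$ there is $D_0>0$ such that the following holds for each $D\in(-D_0,0)$.*

*The soliton (4) is the member $a=1$ of a smooth branch $(\Phi_a,\omega_a)$ of solitons in the same potentials. There are $\varepsilon_0,M>0$ such that every solution of (1) with $\varepsilon=\|\psi(0)-\Phi_1\|_{H^1}<\varepsilon_0$ exists for all $z\ge0$ and satisfies*
$$
\psi(z)=e^{-i\gamma(z)N}\big(\Phi_{a(z)}+\eta(z)\big),\qquad
|a(z)-1|+\|\eta(z)\|_{H^1}\le M\varepsilon .\tag{7}
$$
*As $z\to\infty$, $a(z)$ converges and $\eta(z)\to0$ locally uniformly in $x$.*

*The same conclusions hold, for a nearby branch, after any sufficiently small change of $\kappa$ and any sufficiently small $\mathcal{PT}$-symmetric change of the potentials.*

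Changes of the potentials are measured in an exponentially weighted norm, specified at the end of Section IV.

### A. Power functions

#### 1. The bright–bright family

Take $\rho_j=\operatorname{sech}^{p_j}x$ and $\theta'=K\operatorname{sech}x$. This is the bright–bright family of [9], with the width scaled to one:
$$
\begin{aligned}
V_1&=D\operatorname{sech}^{p_2}x+d_1[p_1(p_1+1)+K^2]\operatorname{sech}^2x,\\
V_2&=(C^2/D)\operatorname{sech}^{2p_1-p_2}x+d_2[p_2(p_2+1)+4K^2]\operatorname{sech}^2x,\\
W_j&=jd_jK(2p_j+1)\operatorname{sech}x\tanh x .
\end{aligned}
$$
Here $h$ is a Scarf II operator. Its known transmission amplitude [15] gives
$$
\mathcal W(k)=\text{const}\cdot
\frac{\Gamma(1-ik)^2\,\Gamma(\frac12-ik)^2}
{\Gamma(-p_1-ik)\,\Gamma(1+p_1-ik)\,\Gamma(\frac12-K-ik)\,\Gamma(\frac12+K-ik)} .
$$
The zeros in $\operatorname{Im}k\ge0$ are $k=i\varkappa$, where $\varkappa$ runs over the nonnegative numbers among $p_1-l$ and $|K|-\frac12-l$, $l=0,1,\dots$. The corresponding energies are $d_1(p_1^2-\varkappa^2)$. Hence (C1) holds in the following ranges.

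- It holds for all $0<p_1<1$ and $|K|<\frac12$.
- If $d_2p_2^2\ge d_1p_1^2$, it holds for almost all pairs with
$$
p_1>0,\qquad |K|<\tfrac12+\sqrt2\,p_1 .\tag{8}
$$

The exceptions in (8) are the pairs for which some $\varkappa$ vanishes or two moduli coincide. They lie on countably many lines and conics. The restriction on $p_2$ can be met whenever $d_2>d_1/4$, which includes the physical ratio $d_2=d_1/2$. The unstable bright–bright example displayed in [9] has $p_1=1$ and $D>0$, so it lies outside Theorem 1.

#### 2. Phase gradient proportional to the intensity

Take $\rho_j=\operatorname{sech}^{p_j}x$ and $\theta'=K\operatorname{sech}^{2p_1}x$. Then
$$
q=p_1(1-p_1)\operatorname{sech}^2x-K^2\operatorname{sech}^{4p_1}x,
$$
so (C2) holds for
$$
\tfrac12\le p_1<1,\qquad K^2<p_1(1-p_1).
$$
At $p_1=\frac12$ these are the bright–bright solitons above, with $|K|<\frac12$.

### B. Other solutions

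Take $\rho_1=(\cosh x+\ell)^{-1/2}$, $\rho_2=(\cosh x+\ell)^{-p_2}$ with $0<p_2<1$, and $\theta'=K\rho_1^2$. Then $p_1=\frac12$ and
$$
q=\frac{1-\ell^2-4K^2}{4(\cosh x+\ell)^2},\qquad
W_1=\frac{2d_1K\sinh x}{(\cosh x+\ell)^2}.
$$
Thus (C2) holds throughout the ellipse $\ell^2+4K^2<1$. If $K=\frac14\sqrt{1-\ell^2}$ and $\ell\to-1$, then $\max W_1$ grows like $(1+\ell)^{-1}$ while $\omega=-d_1/4$ stays fixed. Nonlinear stability therefore occurs with arbitrarily strong gain and loss.

## IV. Stability and dynamics of the solutions

Fix the profiles, $d_1$, $d_2$ and $C$, and take $b$ large. Then $D=O(1/b)$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle x\rangle=\sqrt{1+x^2}$, and a dot for $d/dz$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $b$, while those in $O_b(\cdot)$ may.

Let $\chi=\operatorname{sech}\nu x$ with $0<4\nu<\min(p_1,p_2)$. We take $\nu$ so small that the finitely many fixed localized functions used below are $O(\chi^4)$, together with their first three derivatives. For $|\tau|\le4$ put $L^2_\tau=\chi^\tau L^2$ and $H^k_\tau=\chi^\tau H^k$.

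### A. The two linear operators

Define $B=\partial_x-U'/U$ and $B^\sharp=-\partial_x-U'/U$. Then $h=d_1B^\sharp B$ and $BB^\sharp=-\partial_x^2+U(1/U)''$. The imaginary part of the last potential is $-\rho_1^2(\theta'/\rho_1^2)'$. Under (C2), therefore,
$$
L:=BB^\sharp=-\partial_x^2+p_1^2+q\tag{9}
$$
is self-adjoint and positive.

The Jost Wronskian $\mathcal W_q$ of $-\partial_x^2+q$ has no zero in $\operatorname{Im}k\ge0$. Indeed, $q\ge0$ excludes eigenvalues, and reality of $q$ gives $|\mathcal W_q(k)|\ge2|k|$ for real $k$. At $k=0$ the Jost solution is convex and nonconstant, hence unbounded. Applying $B^\sharp$ to the Jost solutions gives
$$
\mathcal W(k)=-\frac{p_1+ik}{p_1-ik}\,\mathcal W_q(k).
$$
So (C2) implies (C1), with $0$ as the only eigenvalue.

Under (C1) all eigenvalues of $h$ are algebraically simple. In particular $\int U^2\ne0$, and
$$
Pf=f-U\frac{\int Uf}{\int U^2}
$$
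is the spectral projection that removes the eigenvalue $0$.

**Lemma 1.** *Assume (C1). Uniformly for $E$ outside the spectrum of $h$ and outside fixed discs about the $E_j$,*
$$
\|\chi(h-E)^{-1}f\|\lesssim\|f\|_{L^1}.\tag{10}
$$
*Under (C2), for every real $E$ and every compactly supported $w\in H^2$,*
$$
\|\chi Pw\|\lesssim\|(h-E)w\|_{L^1}.\tag{11}
$$

*Proof.* The Volterra equations give $|e^{\mp ikx}f_\pm|\lesssim1+\max(\mp x,0)$ uniformly in $\operatorname{Im}k\ge0$, and $|\mathcal W(k)|\sim2|k|$ at infinity [16]. These estimates do not use reality of the potential. By (C1), the resolvent kernel
$$
\frac{f_+(\max(x,x'))\,f_-(\min(x,x'))}{d_1\mathcal W(k)}
$$
is then $O(\langle x\rangle)$, which proves (10).

Under (C2), $(h-E)^{-1}P$ is analytic near $0$, and $P$ is bounded on $L^1$. By the maximum principle this operator satisfies (10) inside the disc as well. Thus (11) holds for nonreal $E$, and for real $E$ by continuity. ∎

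**Lemma 2.** *Let either $E=0$ and $|\tau|\le4$, or $\tau=0$ and $E$ range over a compact subset of $\{\operatorname{Re}E<d_2p_2^2\}$. For large $b$, $R=(H_2-2\omega-E)^{-1}$ exists on $L^2_\tau$, and*
$$
\|R\|_{L^2_\tau\to H^1_\tau}\lesssim1,\qquad \|\bar URU\|_{L^2_\tau\to L^2_\tau}\lesssim b^{-1}.
$$

*Proof.* After conjugation by $\chi^\tau$, the real part of the quadratic form is at least
$$
d_2\|w'\|^2+\int\big(d_2p_2^2-d_2\tau^2\nu^2-\operatorname{Re}E+\operatorname{Re}Q+b\beta\big)|w|^2 .
$$
Since $Q$ vanishes at infinity and $\beta>0$, this is $\gtrsim\|w\|_{H^1}^2+b\int\beta|w|^2$ for large $b$. The claims follow from the Lax–Milgram lemma and $|U|^2\lesssim\beta$. ∎

### B. The soliton branch

Let $\mathcal Y=\{\eta:\int U\eta_1=0\}$.

**Lemma 3.** *Assume (C1) and let $b$ be large. For $|a-1|\le a_0(b)$ there is a smooth branch of $\mathcal{PT}$-symmetric solutions $\Phi_a=(u_a,v_a)\in H^2_4$ of (2), with real frequencies $\omega_a$. It satisfies $\Phi_1=(U,V)$, $\int Uu_a=a\int U^2$ and*
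$$
\|\Phi_a-(U,0)\|_{H^1_4}+\|\partial_a\Phi_a-(U,0)\|_{H^1_4}+|\omega_a-\omega|+|\partial_a\omega_a|\lesssim b^{-1}.\tag{12}
$$
*If $\mathcal J_a$ is the operator (3) at $(\Phi_a,\omega_a)$, then*
$$
\mathcal M_a(\eta,s,t)=\mathcal J_a\eta-sN\Phi_a-it\,\partial_a\Phi_a
$$
*is a real-linear isomorphism $(H^2_\tau\cap\mathcal Y)\times\mathbb R^2\to L^2_\tau$ for $\tau=4$ and $\tau=-2$.*

*Proof.* First solve $\mathcal J\eta-sN\Phi-it(U,0)=f$. The second component gives $\eta_2=R(f_2-2U\eta_1+2sV)$, with $R$ taken at $E=0$. The first becomes
$$
h\eta_1-(s+it)U+\big[-D\rho_2\eta_1+V\bar\eta_1-2\bar URU\eta_1+2s\bar URV\big]=f_1-\bar URf_2 .
$$
The map $h:H^2_\tau\to L^2_\tau$ is a compact perturbation of the isomorphism $d_1(p_1^2-\partial_x^2)$. Its kernel is $\mathbb CU$ and its range is $\{f:\int Uf=0\}$. Since $\int U^2\neq0$, the first two terms above define an isomorphism. The bracket is $O(1/b)$ by Lemma 2. So the problem is uniquely solvable, with
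$$
\|\eta\|_{H^1_\tau}+|s|+|t|\lesssim\|f\|_{L^2_\tau}.\tag{13}
$$
If $f(x)=\overline{f(-x)}$, uniqueness shows that $\eta$ has the same symmetry and $t=0$.

Now insert $\Phi_a=(aU,a^2V)+\eta$ into (2), with symmetric $\eta\in H^2_4\cap\mathcal Y$. The implicit function theorem determines $\eta$ and $\omega_a$. The partial $a$-derivative of the equation at the base point is
$$
\mathcal J(U,2V)=(2\bar UV,0)=O(1/b).
$$
Hence (13) gives (12) at $a=1$. By (12) and (13), replacing $(U,0)$ with $\partial_a\Phi_a$ preserves invertibility. Both conclusions extend to nearby $a$ by continuity. ∎

For a solution near the orbit of $\Phi_1$, define real $a,\gamma$ by $ae^{-i\gamma}=\int Uu/\int U^2$, and define $\eta$ by (7). Then $\eta\in\mathcal Y$. With $\mu=\dot\gamma-\omega_a$,
$$
i\eta_z=\mathcal J_a\eta+F(\eta)-\mu N(\Phi_a+\eta)-i\dot a\,\partial_a\Phi_a .\tag{14}
$$
Writing $\tilde\mu=\dot\gamma-\omega$, this is
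$$
\begin{aligned}
i\partial_z\eta_1&=(h-\tilde\mu)\eta_1+\bar\eta_1\eta_2+r_1,\\
i\partial_z\eta_2&=(-d_2\partial_x^2+d_2p_2^2+Q+b\beta-2\tilde\mu)\eta_2+\eta_1^2+r_2,
\end{aligned}\tag{15}
$$
where
$$
r=F'(\Phi_a)\eta-(D\rho_2\eta_1,0)-\mu N\Phi_a-i\dot a\,\partial_a\Phi_a .
$$
Integrating the first equation against $U$ gives
$$
(a\mu+i\dot a)\int U^2=\int U\big(v_a\bar\eta_1+\bar u_a\eta_2-D\rho_2\eta_1+\bar\eta_1\eta_2\big).
$$
Thus, for $\|\eta\|_{H^1}\le1$, (12) implies
$$
|\mu|+|\dot a|+\|\chi^{-2}r_1\|\lesssim b^{-1}\|\chi\eta_1\|+\|\chi\eta_2\|,\qquad
\|\chi^{-2}r_2\|\lesssim\|\chi\eta\|.\tag{16}
$$
The linearized equation (3) also has the form (15), with $a=1$, $\mu=\tilde\mu=0$ and no quadratic terms. It satisfies (16) without the constraint $\eta\in\mathcal Y$.

System (1) is locally well posed in $H^1$ and preserves $H^2$ regularity, since these spaces are algebras. We compute with $H^2$ solutions. The integrated estimates pass to $H^1$ solutions by continuous dependence.

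### C. Virial and energy estimates

For a large parameter $A\ge\max(1,2/\nu)$, put
$$
\zeta=e^{-\langle x\rangle/A},\qquad y=\zeta\eta,\qquad \varpi=\min(1,|x|)\,|\beta'|,
$$
$$
\mathcal X^2=\|y'\|^2+\|\chi\eta\|^2+b\int\varpi|\eta_2|^2 .
$$
Until $A$ is fixed, constants are independent of it. The fundamental theorem of calculus and the bound $\chi\zeta^{-2}\lesssim1$ give
$$
|y(x)|\lesssim\langle x\rangle^{1/2}\mathcal X,\qquad \|\chi\eta'\|+\|\chi\eta\|_\infty\lesssim\mathcal X.\tag{17}
$$
Splitting the line according to the size of $\varpi$, we obtain
$$
\|\chi\eta_2\|^2\lesssim\Big(b^{-1/2}+\int_{\{\varpi<b^{-1/2}\}}\chi\langle x\rangle\,dx\Big)\mathcal X^2 .
$$
Since $\varpi>0$ for $x\ne0$, there is $\delta=\delta(b)\ge1/b$, independent of $A$, such that
$$
\|\chi\eta_2\|\le\delta\,\mathcal X,\qquad \delta\to0\quad(b\to\infty).\tag{18}
$$
This is how the barrier suppresses SH radiation near the soliton.

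On an interval of $z$, define
$$
X^2=\int\mathcal X^2dz,\qquad Y^2=\int\|\chi\eta\|^2dz,\qquad m=\sup_z\|\eta\|,\qquad m_1=\sup_z\|\eta'\| .
$$

**Lemma 4.** *Let $A$ be large. Suppose that $\eta$ solves (3), or that it solves (14) with $\eta\in\mathcal Y$ and $\|\eta\|_{H^1}\le A^{-3}$. Let $\epsilon$ be its $H^1$ norm at the left endpoint of the interval. Then*
$$
X^2\lesssim Y^2+Amm_1,\qquad m_1^2\lesssim b\epsilon^2+m^2+X^2.\tag{19}
$$

*Proof.* We treat (14). For (3), omit the nonlinear and modulation terms.

If $iw_z=-dw''+\Pi w+f$ with $\Pi$ real, then for a real weight $\varphi$ integration by parts gives
$$
\begin{aligned}
\frac{d}{dz}\int\varphi\operatorname{Im}(\bar ww')={}&2d\int\varphi'|w'|^2-\frac d2\int\varphi'''|w|^2-\int\varphi\,\Pi'|w|^2\\
&+\operatorname{Re}\int\bar f\,(2\varphi w'+\varphi'w).
\end{aligned}\tag{20}
$$

*Virial estimate.* Take $\varphi=\int_0^x\zeta^2$, so that $|\varphi|\le\min(|x|,A)$, and set
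$$
I=\int\varphi\operatorname{Im}\big(\bar\eta_1\eta_1'+\tfrac12\bar\eta_2\eta_2'\big).
$$
For the component $\eta_j$, the first two terms of (20) equal
$$
2d_j\|y_j'\|^2-\frac{d_j}{A}\int\langle x\rangle^{-3}|y_j|^2=2d_j\|y_j'\|^2+O(A^{-1}\mathcal X^2).
$$
The barrier contributes $-\frac b2\int\varphi\beta'|\eta_2|^2\gtrsim b\int\varpi|\eta_2|^2$. Real potentials constant in $x$ contribute nothing. We include the remaining localized potentials and $r$ in $f$. By (16) and (17) they contribute $O(\|\chi\eta\|\mathcal X)$.

The two quadratic terms combine into
$$
\operatorname{Re}\int\big[\varphi(\eta_1^2\bar\eta_2)'+\tfrac32\varphi'\eta_1^2\bar\eta_2\big]=\tfrac12\operatorname{Re}\int\zeta^2\eta_1^2\bar\eta_2 .
$$
This is $O(S)$, where $S=\int e^{|x|/A}|y|^3$. As in [10], integration by parts on each half-line gives
$$
S\le3A\int e^{|x|/A}|y|^2|y'|\le3A\|\eta\|_\infty^{1/2}S^{1/2}\|y'\| .
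$$
Hence $S\le9A^2\|\eta\|_\infty\|y'\|^2\lesssim A^{-1}\mathcal X^2$.

For large $A$ we conclude that $\dot I\ge c\mathcal X^2-O(\|\chi\eta\|^2)$ with $c>0$. Since $|I|\lesssim Amm_1$, the first inequality follows.

*Energy estimate.* Use the real inner product $(\eta|\xi)=\operatorname{Re}\int(\bar\eta_1\xi_1+\frac12\bar\eta_2\xi_2)$. The operator
$$
\mathcal S_a=H+iW-\omega N+F'(\Phi_a)
$$
is symmetric for it. The functional
$$
\mathcal E=\tfrac12(\mathcal S_a\eta|\eta)+\tfrac12\operatorname{Re}\int\bar\eta_1^2\eta_2
$$
has gradient $G=\mathcal S_a\eta+F(\eta)$, and (14) reads
$$
\eta_z=-iG-W\eta+i\tilde\mu N\eta+i\mu N\Phi_a-\dot a\,\partial_a\Phi_a .
$$
We have $(G|iG)=0$ and $(G|iN\eta)=(F'(\Phi_a)\eta|iN\eta)=O(\mathcal X^2)$. Also $|\tilde\mu|+|\dot a|\lesssim1$.

The identities $\mathcal J_a(iN\Phi_a)=0$ and $\mathcal J_a\partial_a\Phi_a=(\partial_a\omega_a)N\Phi_a$ show that $\mathcal S_a(iN\Phi_a)$ and $\mathcal S_a\partial_a\Phi_a$ are bounded in $L^2_4$, uniformly in $b$. By (16), the last two terms of $\eta_z$ therefore contribute $O(\mathcal X^2)$ to $\dot{\mathcal E}$. So does the explicit dependence of $\mathcal E$ on $a$. Integrating by parts in $(G|W\eta)$, we are left with
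$$
\dot{\mathcal E}=-\frac b2\int W_2\beta|\eta_2|^2+O(\mathcal X^2).
$$

The first term is not controlled by $\mathcal X^2$ near $x=0$, so we cancel it. Let $g=W_2\beta/\beta'$. This function is smooth because $W_2(0)=0$ and $\beta''(0)\ne0$. It is localized because $\beta'/\beta$ has nonzero limits at infinity. For $J=\int g\operatorname{Im}(\bar\eta_2\eta_2')$, identity (20) gives
$$
\dot J=-b\int W_2\beta|\eta_2|^2+O(\mathcal X^2).
$$
Thus the derivative of $\mathcal E-J/2$ is $O(\mathcal X^2)$. Since $b\beta\ge0$,
$$
c\|\eta'\|^2-O(\|\eta\|^2)\le\mathcal E-J/2\lesssim b\|\eta\|_{H^1}^2 .
$$
Integration proves the second inequality. ∎

### D. Linear stability: proof of Theorem 1

The linearized operator is a relatively compact perturbation of its limit at infinity, whose spectrum is imaginary. Off the imaginary axis its spectrum therefore consists of eigenvalues.

Put $E=i\lambda$. Complex conjugation and $\mathcal{PT}$ symmetry make the set of eigenvalues invariant under $E\mapsto-\bar E$ and $E\mapsto\bar E$. Choose disjoint closed discs of equal radius about $0,\pm E_1,\dots,\pm E_n$, all contained in $|\operatorname{Re}E|<\Delta$.

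*Outside the discs.* Suppose that $\operatorname{Re}\lambda>0$. For $\alpha=1$ and $\alpha=i$, consider the solution
$$
\eta=\alpha e^{\lambda z}\eta_++\overline{\alpha e^{\lambda z}\eta_-}
$$
of (3) on $(-\infty,0]$. Lemma 4 applies with $\epsilon=0$ and a fixed $A$. The power balance $|\frac d{dz}\|\eta\|^2|\lesssim\|\chi\eta\|^2$ gives $m\lesssim Y$. Then (19) gives $X^2\lesssim Y^2+YX$, so $X\lesssim Y$.

Apply (18) and add the results for the two values of $\alpha$, which cancels the cross terms. For large $b$ we obtain
$$
\|\chi\eta_{+,2}\|+\|\chi\eta_{-,2}\|\lesssim\delta\,\Sigma,\qquad \Sigma:=\|\chi\eta_{+,1}\|+\|\chi\eta_{-,1}\| .
$$
The FH equations now imply
$$
\|(h-E)\eta_{+,1}\|_{L^1}+\|(h+\bar E)\bar\eta_{-,1}\|_{L^1}\lesssim\delta\,\Sigma .
$$
If $E$ is outside the discs, (10) gives $\Sigma\lesssim\delta\Sigma$, uniformly in $E$. For large $b$ this forces $\eta_\pm=0$. By symmetry, every nonreal $E$ lies in a disc.

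*Inside the discs.* Here Lemma 2 eliminates $\eta_{\pm,2}$ and leaves
$$
\big[\operatorname{diag}(h,-\bar h)-E+O(1/b)\big](\eta_{+,1},\eta_{-,1})^T=0,
$$
where $\bar h$ has the conjugate potential. The error is a bounded operator, analytic in $E$.

By (C1), the centre $E_*$ is the only spectral point of $\operatorname{diag}(h,-\bar h)$ in its disc. It is semisimple, of multiplicity $n_*=1$ if $E_*\ne0$ and $n_*=2$ if $E_*=0$. Solving for the component complementary to its eigenspace reduces the problem to an analytic determinant equation
$$
(E_*-E)^{n_*}+O(1/b)=0 .
$$
By Rouché's theorem the disc contains at most $n_*$ distinct eigenvalues.

If $n_*=1$, the symmetry $E\mapsto\bar E$ makes the eigenvalue real. The central disc contains the eigenvalue $0$, which comes from the phase mode $iN\Phi$. Any other eigenvalue there would be accompanied by its negative, making three. Hence every $E$ is real. ∎

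### E. Nonlinear dynamics: proof of Theorem 2

Work on an interval $[0,T]$ where $\|\eta\|_{H^1}\le A^{-3}$ and $|a-1|\le a_0(b)$. Initially $\|\eta\|_{H^1}+|a-1|\lesssim\varepsilon$. We choose $A$ first, then $b$, then $\varepsilon_0$.

#### 1. Local decay of the first harmonic

Let $\xi$ be a smooth cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$, and put $\xi_A=\xi(\cdot/A)$. Let $\vartheta(z)=\min(1,z,T-z)$ on $[0,T]$, extended by zero. By (15), the function
$$
w=\vartheta\,\xi_A\,e^{-i\int_0^z\tilde\mu}\,\eta_1
$$
satisfies $(i\partial_z-h)w=f_1+f_2$. Up to the common phase factor,
$$
f_1=i\dot\vartheta\xi_A\eta_1+\vartheta\big[d_1(2\xi_A'\eta_1'+\xi_A''\eta_1)+\xi_A\bar\eta_1\eta_2\big],\qquad f_2=\vartheta\xi_Ar_1 .
$$
On $|x|\le2A$, (17) bounds the $L^2$ norms of $\eta$ and $\eta'$ by $O(A\mathcal X)$ and $O(\mathcal X)$. Together with (16) and (18), this gives
$$
\|f_1\|_{L^2_{z,x}}\lesssim m+A^{-1}X,\qquad \|\chi^{-1}f_2\|_{L^2_{z,x}}\lesssim\delta X .
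$$
Take the Fourier transform in $z$ and apply (11). We have $\|\hat f_1\|_{L^1}\lesssim A^{1/2}\|\hat f_1\|$ and $\|\hat f_2\|_{L^1}\lesssim\|\chi^{-1}\hat f_2\|$. Plancherel's theorem then yields
$$
\|\chi Pw\|_{L^2_{z,x}}\lesssim A^{1/2}m+(A^{-1/2}+\delta)X .
$$
Removing $\vartheta$ costs $O(m)$. To remove $\xi_A$, use $P\eta_1=\eta_1$ and, by (17),
$$
\|\chi P(1-\xi_A)\eta_1\|\lesssim\|\chi(1-\xi_A)\eta_1\|\lesssim A^{-1/2}\mathcal X .
$$
With (18) for the SH component, we get
$$
Y\lesssim A^{1/2}m+(A^{-1/2}+\delta)X .
$$
Insert this into (19), fix $A$ large, and take $b$ large enough to absorb the terms in $X^2$. The result is $X^2\lesssim m^2+mm_1$. The second inequality in (19) then gives
$$
X^2+m_1^2\lesssim m^2+b\varepsilon^2.\tag{21}
$$

#### 2. An almost conserved power

The ordinary power balance gives only $m^2\lesssim\varepsilon^2+X^2$, which does not close (21). We use (9) to gain a small factor. Define the bounded self-adjoint operator
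$$
\Theta=B^\dagger L^{-1}B,\qquad B^\dagger=B^\sharp+2i\theta' ,
$$
where $B^\dagger$ is the adjoint of $B$. Then $\Theta h=d_1B^\dagger B$ is symmetric.

Let $w=Pw$. The function $w-B^\sharp L^{-1}Bw$ is annihilated by $B$, so it is a multiple of $U$. Its integral against $U$ vanishes, so it is zero. Consequently
$$
\Theta w=w+2i\theta'L^{-1}Bw,\qquad
\|w\|^2\lesssim\|L^{-1}Bw\|_{H^1}^2\lesssim\int\bar w\,\Theta w\lesssim\|w\|^2 .
$$
Since $q\ge0$ and $\nu<p_1$, the form of $\chi L\chi^{-1}$ is coercive on $H^1$. Hence $\|\chi L^{-1}Bw\|\lesssim\|\chi w\|$, and
$$
\|\chi^{-1}(\Theta-1)w\|\lesssim\|\chi w\|.\tag{22}
$$

Now set $\mathcal N=\int\bar\eta_1\Theta\eta_1+\|\eta_2\|^2$ and differentiate using (15). The terms with $h$, $\tilde\mu$, $\partial_x^2\eta_2$ and the real SH potentials vanish. The two nonlocalized cubic terms cancel, because $\operatorname{Im}(\bar\eta_1^2\eta_2+\eta_1^2\bar\eta_2)=0$. What remains is
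$$
\dot{\mathcal N}=2\operatorname{Im}\int\Big[\overline{(\Theta-1)\eta_1}\,\bar\eta_1\eta_2+\overline{\Theta\eta_1}\,r_1+\bar\eta_2(Q\eta_2+r_2)\Big].
$$
By (16), (18) and (22), each term is $O(\delta\mathcal X^2)$. Therefore $m^2\lesssim\varepsilon^2+\delta X^2$. For large $b$ this combines with (21) to give, uniformly in $T$,
$$
m^2+m_1^2+X^2\lesssim b\varepsilon^2.\tag{23}
$$

#### 3. The amplitude and the limit $z\to\infty$

Fix $b$. For $f\in L^2_{-2}$, let $\Lambda_af$ be the $t$-component of $\mathcal M_a^{-1}f$. This real-linear functional depends smoothly on $a$ and satisfies
$$
\Lambda_a\mathcal J_a\eta=0\ \ (\eta\in H^2\cap\mathcal Y),\qquad \Lambda_a(N\Phi_a)=0,\qquad \Lambda_a(-i\partial_a\Phi_a)=1 .
$$
Applying it to (14) gives
$$
\frac d{dz}\big[a-\Lambda_a(i\eta)\big]=\Lambda_a\big(\mu N\eta-F(\eta)\big)-\dot a\,(\partial_a\Lambda_a)(i\eta)=O_b(\mathcal X^2).\tag{24}
$$
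Here we used (16) and $\|\chi^2F(\eta)\|\lesssim\|\chi\eta\|_\infty\|\chi\eta\|$. Together with (23), this shows that $|a-1|=O_b(\varepsilon)$.

For small $\varepsilon_0$ these bounds strictly improve the assumptions made on $[0,T]$. By continuation, the solution is global and (7) and (23) hold on $[0,\infty)$.

By (15)–(17), both $\|\chi\eta\|^2$ and its $z$-derivative are $O(\mathcal X^2)$, hence integrable. So $\|\chi\eta\|\to0$, and the $H^1$ bound gives locally uniform convergence. Finally, $a-\Lambda_a(i\eta)$ converges by (24), and $\Lambda_a(i\eta)\to0$. Thus $a(z)$ converges.

#### 4. Changes of the medium

Keep $b$ fixed. Add to $V_j+iW_j$ smooth functions $Z_j(x)=\overline{Z_j(-x)}$ with $\|\chi^{-4}Z_j\|_{W^{2,\infty}}$ small, and change $\kappa$ slightly. These changes enter the implicit function theorem of Lemma 3 as parameters. If they are small enough, that lemma remains valid with a nearby $\Phi_1$. We also require their size to be at most $1/b$.

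Keep $h$, $\Theta$ and $g$ unchanged, and include $-Z_j\eta_j$ in $r_j$. Then (16) still holds. In the energy estimate, $\operatorname{Re}Z_j$ enters $\mathcal S_a$ and $\operatorname{Im}Z_j$ enters $W$. The only new term containing $b$ is $-\frac b2\int(\operatorname{Im}Z_2)\beta|\eta_2|^2$, which is $O(\mathcal X^2)$. The change of $\kappa$ is a real constant, which enters $\mathcal S_a$ and drops out of $\dot I$, $\dot J$ and $\dot{\mathcal N}$. All the estimates therefore persist, with constants independent of $b$ where required. ∎

## V. Conclusion

The inverse construction of [9] does produce stable solitons. Its bright–bright family has spectrally stable members of every FH amplitude over almost all of the unbounded range (8). Under the pointwise condition (C2), exact solitons are also nonlinearly stable: a perturbed beam stays close to the soliton and relaxes locally, up to phase, to a nearby one. This allows arbitrarily strong gain and loss and does not require exact tuning of the potentials.

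Both theorems concern a weak second harmonic. The threshold $D_0$ depends on $C$, the profiles and $d_1,d_2$, and we have not computed it. We have not settled nonlinear stability for general profiles satisfying only (C1). That question, the continuation to a strong second harmonic, and two-dimensional beams are natural next problems.
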